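\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title[The Cubic Half-Wave Equation with a Point Interaction]
{A Short Proof of Well-Posedness for the Cubic Half-Wave Equation
with a Point Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
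Ju and Wei recently proved that the focusing cubic half-wave equation with
a renormalized point interaction is unconditionally well-posed in its
energy space. We give a short proof of their theorem. It rests on one
elementary resolvent bound, used only far from the real axis. Together with
Plancherel's identity in time, this bound gives a stability estimate from
which uniqueness, existence and continuous dependence all follow. We also
give short proofs of their theorems on fixed-mass ground states and
near-critical rigidity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:main}
 i\partial_tu=Hu-|u|^2u,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R,
\end{equation}
in which \(H=|D|_\alpha\) is the half-Laplacian with a point interaction of
strength \(\alpha\in\R\) at the origin. The number \(\alpha\) is fixed
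throughout, and we mostly drop it from the notation.

To define \(H\), let \(\widehat f(\xi)=\int e^{-ix\xi}f(x)\dd x\) and let
\(|D|\) be the Fourier multiplier \(|\xi|\). For \(\lambda>0\) put
\[
 \widehat{G_\lambda}(\xi)=\frac1{|\xi|+\lambda},\qquad
 \lambda_\alpha=e^{-\pi\alpha},\qquad
 \Phi(\lambda)=\frac1\pi\log\frac\lambda{\lambda_\alpha}.
\]
The Green function \(G_\lambda\) is real and has a logarithmic singularity
at \(0\). For any choice of \(\lambda>0\),
\begin{equation}\label{eq:operator}
\begin{gathered}
 \mathrm{Dom}(H)=\{\phi+qG_\lambda:\ \phi\in H^1(\R),\ q\in\C,\
 \phi(0)=\Phi(\lambda)q\},\\
 H(\phi+qG_\lambda)=|D|\phi-\lambda qG_\lambda .
\end{gathered}
\end{equation}

For the free half-wave equation, the ground state was classified by Frank
and Lenzmann \cite{FL}, and the Cauchy theory in \(H^{1/2}(\R)\) is given by
Krieger, Lenzmann and Rapha\"el \cite{KLR}. Uniqueness there follows the
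method of Yudovich \cite{Y}, which Vladimirov \cite{V} and Ogawa \cite{O}
applied to Schr\"odinger equations. For the two-dimensional Schr\"odinger
equation with a point interaction, well-posedness is proved in
\cite{CFN,FGI,FG} with the help of Strichartz estimates, which are not
available for \eqref{eq:main}. The three theorems below are due to Ju and
Wei \cite{JW}, whose proofs are the only earlier ones that we know.

We need some notation to state them. Write
\[
 M(u)=\norm u_2^2,\quad K(u)=\norm{|D|^{1/2}u}_2^2,\quad
 N(u)=\norm u_4^4,\quad (\D_\rho u)(x)=\rho^{1/2}u(\rho x).
\]
The energy space is \(X=H^{1/2}(\R)\dotplus\operatorname{span}\{G_\lambda\}\),
with anti-dual \(X^*\). On \(X\) the quadratic form of \(H\) is
\begin{equation}\label{eq:form}
 \ft[u]=K(\phi)+\lambda M(\phi)-\lambda M(u)+\Phi(\lambda)|q|^2,
 \qquad u=\phi+qG_\lambda .
\end{equation}
Neither \(X\) nor \(\ft\) depends on \(\lambda\). The norm and the energy are
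\[
 \norm u_X^2=\ft[u]+2\lambda_\alpha M(u),\qquad
 E(u)=\tfrac12\ft[u]-\tfrac14N(u).
\]
Let \(Q\) be the positive even ground state of \((|D|+1)Q=Q^3\), and let
\(\mu_*=M(Q)\). The main theorem is the following.

\begin{theorem}[Well-posedness]\label{thm:wp}
Each \(u_0\in X\) gives rise to a unique maximal solution
\[
 u\in C((-T_-,T_+);X)\cap C^1((-T_-,T_+);X^*),\qquad T_\pm\in(0,\infty],
\]
of \eqref{eq:main}. Uniqueness holds even among the weak energy solutions
of Definition~\ref{def:weak}. In addition:
\begin{enumerate}[\upshape(i)]
\item if \(u_{0,n}\to u_0\) in \(X\) and \(J\subset(-T_-,T_+)\) is compact,
then for large \(n\) the solution \(u_n\) with datum \(u_{0,n}\) exists on
\(J\), and \(u_n\to u\) in \(C(J;X)\);
\item \(M(u(t))\) and \(E(u(t))\) do not depend on \(t\);
\item if \(T_\pm<\infty\), then \(\norm{u(t)}_X\to\infty\) as
\(t\to\pm T_\pm\);
\item if \(M(u_0)<\mu_*\), then \(T_\pm=\infty\) and
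\(\sup_{t\in\R}\norm{u(t)}_X<\infty\).
\end{enumerate}
\end{theorem}

For \(\mu>0\), let \(I(\mu)=\inf\{E(u):u\in X,\ M(u)=\mu\}\), and let
\(\M(\mu)\) be the set of minimizers. This set is called \emph{orbitally
stable} if for each \(\varepsilon>0\) all data sufficiently close to it in
\(X\) give global solutions with
\(\sup_t\operatorname{dist}_X(u(t),\M(\mu))<\varepsilon\).

\begin{theorem}[Fixed-mass ground states]\label{thm:gs}
If \(0<\mu<\mu_*\), then \(\M(\mu)\) is nonempty and orbitally stable. If
\(\mu\geq\mu_*\), then \(I(\mu)=-\infty\) and \(\M(\mu)\) is empty.
\end{theorem}

\begin{theorem}[Near-critical rigidity]\label{thm:rig}
Suppose that \(u_n\in X\), \(M(u_n)\to\mu_*\), \(\sup_nE(u_n)<\infty\) and
\(\norm{u_n}_X\to\infty\). Then there are positive \(\rho_n\to0\) for which
\[
 \inf_{\theta,y\in\R}\norm{e^{-i\theta}\D_{\rho_n}u_n-Q(\cdot-y)}_X\to0 .
\]
\end{theorem}

In \cite{JW}, Theorem~\ref{thm:rig} has the further hypotheses
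\(M(u_n)\geq\mu_*\) and \(\inf_nE(u_n)>-\infty\). We do not need them.

The difficulty in Theorem~\ref{thm:wp} is uniqueness. The equation for the
difference of two solutions contains a potential of size \(G_\lambda^2\),
which is one logarithm too singular for Yudovich's method. Ju and Wei had
the idea of treating this term by a weighted space-time \(L^2\) estimate,
and we keep that idea. To prove their estimate, they project out the bound
state, bound the resolvent kernel on the whole real axis, extend the bound
by the Smirnov maximum principle, and apply the theory of supersmooth
operators. An Osgood argument then gives uniqueness. Existence comes from
the abstract theory of \cite{OSY}, and continuous dependence from weak
compactness.

Our observation is that the resolvent is needed only where
\(\eta=\operatorname{Im}z\) is large. There H\"older's inequality in Fourier
space gives
\[
 \norm{(H-z)^{-1}}_{L^2\to L^4}\leq C\eta^{-3/4},
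\]
and neither the eigenvalue nor the threshold of \(H\) plays any role. In the
space-time \(L^2\) norm with weight \(e^{-\eta t}\), the singular potential
is therefore a small perturbation. The remaining potential has size \(L\) up
to an error \(e^{-L}\), so it too is small if \(\eta\) is a large multiple
of \(L\). Both are absorbed in one step, without any differential
inequality. The resulting estimate tolerates errors, so it also gives
existence and continuous dependence. We do not recover the global-in-time
smoothing estimate of \cite{JW}, which the theorems do not require.

Several ingredients are classical. The passage from resolvent bounds to
space-time bounds by Plancherel's identity is Kato's \cite{K}. The frequency
cut of Lemma~\ref{lem:cut} is that of Brezis and Gallou\"et \cite{BG}, and
sending a parameter to infinity on a fixed short time interval is
Yudovich's device. Estimates of Yudovich type were used to show that
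approximate solutions form a Cauchy sequence by Fujiwara, Machihara and
Ozawa \cite{FMO} and by Hayashi \cite{H}. The energy arguments in
Section~\ref{sec:wp} follow Cazenave \cite[Chapter~3]{C}. Our variational
arguments are streamlined versions of those in \cite{JW}, from which we take
the rescaling in Lemma~\ref{lem:conc}, the trial functions in
Lemma~\ref{lem:infinite}, and the outline of Lemma~\ref{lem:compact} and
Section~\ref{sec:rig}. No result of \cite{JW} is assumed.

Section~\ref{sec:pre} lists the facts that we quote and proves three
lemmas. Section~\ref{sec:uni} contains the stability estimate and
uniqueness, and Section~\ref{sec:wp} completes the proof of
Theorem~\ref{thm:wp}. Theorems~\ref{thm:gs} and~\ref{thm:rig} are proved in
Sections~\ref{sec:gs} and~\ref{sec:rig}.

\section{Preliminaries}\label{sec:pre}

Constants may depend on \(\alpha\), and \(F(u)=|u|^2u\). Apart from textbook
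analysis, we use three published facts.

\begin{enumerate}[\upshape(A)]
\item \cite[Theorem~3.1]{MS}. The operator \eqref{eq:operator} is
self-adjoint, its form is \eqref{eq:form} with domain \(X\), and the bottom
of its spectrum is the eigenvalue \(-\lambda_\alpha\).
\item \cite{FL}, \cite[Section~2.1]{KLR}. The function \(Q\) is positive and
belongs to \(H^1(\R)\). For \(v\in H^{1/2}(\R)\),
\begin{equation}\label{eq:GN}
 N(v)\leq\frac2{\mu_*}K(v)M(v),
\end{equation}
with equality exactly for \(v=\beta Q(\gamma(\cdot-y))\), where
\(\beta\in\C\), \(\gamma>0\), \(y\in\R\).
\item \cite{BL}. If \(f_n\) is bounded in \(L^4\) and \(f_n\to f\) almost
everywhere, then \(N(f_n)=N(f)+N(f_n-f)+o(1)\).
\end{enumerate}
The equation for \(Q\) gives \(K(Q)+M(Q)=N(Q)\), and equality in
\eqref{eq:GN} gives \(N(Q)=2K(Q)\). Hence \(K(Q)=\mu_*\) and
\(N(Q)=2\mu_*\).

Set \(G=G_{2\lambda_\alpha}\). By \eqref{eq:form}, the norm of
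\(u=\phi+qG\) in \(X\) is equivalent to \(\norm\phi_{H^{1/2}}+|q|\). The
Hausdorff--Young inequality gives \(G\in L^p\), and so
\(X\hookrightarrow L^p\), for \(2\leq p<\infty\). Since
\(\norm u_X=\norm{(H+2\lambda_\alpha)^{1/2}u}_2\), the operators
\(e^{-itH}\) and \(P_n=\mathbf 1_{(-\infty,n]}(H)\) are contractions on
\(X\), and \(P_n\to1\) strongly in \(X\) and in \(L^2\). We shall use the
relations
\begin{gather}
 \norm u_X^2=2E(u)+2\lambda_\alpha M(u)+\tfrac12N(u),\label{eq:normE}\\
 |F(u)-F(v)|\leq\tfrac32(|u|^2+|v|^2)|u-v|.\label{eq:cubic}
\end{gather}

\begin{lemma}\label{lem:conv}
Let \(B\subset X\) be bounded.
\begin{enumerate}[\upshape(a)]
\item The inclusions \(B\to L^p\), \(2\leq p<\infty\), and the maps
\(F:B\to L^2\) and \(N:B\to\R\) are uniformly continuous for the \(L^2\)
distance on \(B\).
\item If \(f_n\in B\) and \(f_n\to f\) in \(L^2\), then
\(f_n\rightharpoonup f\) in \(X\) and \(E(f)\leq\liminf E(f_n)\). If also
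\(E(f_n)\to E(f)\), then \(f_n\to f\) in \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), interpolate between \(L^2\) and \(L^{2p}\), and use
\eqref{eq:cubic} with \(p=6\). In (b), weak convergence follows from
boundedness, and \(M\) and \(N\) converge by (a). The remaining claims
follow from \eqref{eq:normE}, since \(X\) is a Hilbert space.
\end{proof}

\begin{lemma}\label{lem:cut}
For \(\phi\in H^{1/2}(\R)\) and \(L\geq1\), write \(\phi=\phi^\lo+\phi^\hi\),
where \(\widehat{\phi^\lo}\) is \(\widehat\phi\) restricted to
\(\{1+|\xi|\leq e^{3L}\}\). Then
\[
 \norm{\phi^\lo}_\infty\leq CL^{1/2}\norm\phi_{H^{1/2}},\qquad
 \norm{\phi^\hi}_6\leq Ce^{-L/2}\norm\phi_{H^{1/2}}.
\]
\end{lemma}

\begin{proof}
Apply the Hausdorff--Young and H\"older inequalities. The function
\((1+|\xi|)^{-1/2}\) has \(L^2\) norm \((6L)^{1/2}\) on the low frequencies
and \(L^3\) norm \(4^{1/3}e^{-L/2}\) on the high ones.
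\end{proof}

Because \(G_\lambda(x)=G_1(\lambda x)\), a function \(v=\psi+qG_1\) has
\(\D_\lambda v=\D_\lambda\psi+\lambda^{1/2}qG_\lambda\). So \eqref{eq:form}
gives
\begin{equation}\label{eq:scale}
 \frac{\ft[\D_\lambda v]}\lambda=K(\psi)+M(\psi)-M(v)+\Phi(\lambda)|q|^2,
 \qquad \frac{N(\D_\lambda v)}\lambda=N(v).
\end{equation}
This identity lies behind every appearance of the threshold \(\mu_*\).

\begin{lemma}\label{lem:conc}
Suppose that \(M(u_n)\to\mu<\infty\), \(\sup_nE(u_n)<\infty\) and
\(\norm{u_n}_X\to\infty\). Then \(\mu\geq\mu_*\). If \(\mu=\mu_*\), there
are \(\rho_n\to0\) such that \(\D_{\rho_n}u_n=\psi_n+q_nG_1\) with
\begin{equation}\label{eq:conc}
 q_n\to0,\qquad M(\psi_n)\to\mu_*,\qquad K(\psi_n)\to\mu_*,\qquad
 N(\psi_n)\to2\mu_* .
\end{equation}
\end{lemma}

\begin{proof}
We have \(\lambda_n:=\ft[u_n]/\mu_*\to\infty\). For large \(n\), put
\(\rho_n=1/\lambda_n\) and write \(\D_{\rho_n}u_n=\psi_n+q_nG_1\). By
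\eqref{eq:scale},
\[
 \mu_*+M(u_n)=K(\psi_n)+M(\psi_n)+\Phi(\lambda_n)|q_n|^2 .
\]
As \(\Phi(\lambda_n)\to\infty\), we get \(q_n\to0\), and \(\psi_n\) is
bounded in \(H^{1/2}\). Hence \(M(\psi_n)\to\mu\), and then
\(K(\psi_n)\leq\mu_*+o(1)\). Also
\[
 N(\psi_n)+o(1)=N(u_n)/\lambda_n=2\mu_*-4E(u_n)/\lambda_n .
\]
With \eqref{eq:GN} this yields
\[
 2\mu_*-o(1)\leq N(\psi_n)\leq\frac2{\mu_*}K(\psi_n)M(\psi_n)\leq2\mu+o(1),
\]
which proves both assertions.
\end{proof}

\section{Stability and unconditional uniqueness}\label{sec:uni}

\begin{definition}\label{def:weak}
A \emph{weak energy solution} on an interval \(J\) is a function
\(u\in C(J;L^2)\cap L^\infty_{\mathrm{loc}}(J;X)\) that satisfies
\(i\partial_tu=Hu-F(u)\) in the sense of \(X^*\)-valued distributions.
\end{definition}

This class contains the weak energy solutions of \cite{JW}. It is invariant
under time translation and under the reversal
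\(u(t)\mapsto\overline{u(-t)}\). By Lemma~\ref{lem:conv}, the local bound in
\(X\) holds at every time, and \(F(u)\in C(J;L^2)\). When \(0\in J\), the
equation is equivalent to
\begin{equation}\label{eq:duhamel}
 u(t)=e^{-itH}u(0)+\I F(u)(t),\qquad
 \I g(t):=i\int_0^te^{-i(t-s)H}g(s)\dd s .
\end{equation}
Indeed, \(HP_n\) is bounded, so the two formulations agree after applying
\(P_n\), and we may let \(n\to\infty\).

\begin{proposition}\label{prop:unique}
Two weak energy solutions on \(J\) that agree at one time agree on all of
\(J\).
\end{proposition}

We deduce this from a stability estimate, which needs two linear lemmas.

\subsection{The resolvent far from the real axis}

\begin{lemma}\label{lem:res}
If \(\eta=\operatorname{Im}z\geq e\lambda_\alpha\) and \(f\in L^2\), then
\[
 \norm{(H-z)^{-1}f}_4\leq C\eta^{-3/4}\norm f_2 .
\]
\end{lemma}

\begin{proof}
Put \(m(\xi)=(|\xi|-z)^{-1}\). For \(1<p<\infty\),
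\[
 \norm m_p^p\leq2\int_\R(s^2+\eta^2)^{-p/2}\dd s=C_p\eta^{1-p}.
\]
Let \(u=(H-z)^{-1}f\). By \eqref{eq:operator} with
\(\lambda=\lambda_\alpha\), we have \(u=\phi+qG_{\lambda_\alpha}\) with
\(\phi(0)=0\), and \(\widehat{Hu}=|\xi|\widehat u-q\). Thus
\(\widehat u=m\widehat f+qm\), and
\[
 0=\int\widehat\phi
 =\int m\widehat f+q\int\Bigl(m-\frac1{|\xi|+\lambda_\alpha}\Bigr)
 =\int m\widehat f-2q\log\frac{-z}{\lambda_\alpha},
\]
with the principal logarithm. Its real part is at least \(1\), so
\(|q|\leq\norm m_2\norm{\widehat f}_2\). The Hausdorff--Young and H\"older
inequalities now give
\[
 \norm u_4\leq C\norm{\widehat u}_{4/3}
 \leq C\bigl(\norm m_4+\norm m_2\norm m_{4/3}\bigr)\norm f_2
 \leq C\eta^{-3/4}\norm f_2 .\qedhere
\]
\end{proof}

For \(T>0\) and \(g\in L^2((0,T);L^2)\), define
\[
 [g]_\eta=\Bigl(\int_0^Te^{-2\eta t}\norm{g(t)}_2^2\dd t\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:duh}
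There is \(C_0\) such that, for all \(T>0\) and \(\eta\geq e\lambda_\alpha\),
\[
 [\I g]_\eta\leq\eta^{-1}[g]_\eta,\qquad
 [G^2\I g]_\eta\leq C_0\eta^{-3/4}[g]_\eta .
\]
\end{lemma}

\begin{proof}
Extend \(g\) by zero to \(t>T\), so that \(\I g\) is bounded in \(L^2\) on
\([0,\infty)\). For \(z=\sigma+i\eta\), let
\(\widetilde g(z)=\int_0^\infty e^{izt}g(t)\dd t\). Fubini's theorem gives
\(\widetilde{\I g}(z)=(H-z)^{-1}\widetilde g(z)\). If \(W=W(x)\) is bounded,
Plancherel's identity in \(t\), used twice, gives
\[
 [W\I g]_\eta^2
 \leq\frac1{2\pi}\int_\R\norm{W(H-z)^{-1}\widetilde g(z)}_2^2\dd\sigma
 \leq\sup_\sigma\norm{W(H-z)^{-1}}_{L^2\to L^2}^2\,[g]_\eta^2 .
\]
For \(W=1\), the operator norm is at most \(\eta^{-1}\) by self-adjointness.
For \(W=\min\{G^2,k\}\), it is at most \(C\norm{G^2}_4\eta^{-3/4}\) by
H\"older's inequality and Lemma~\ref{lem:res}. Let \(k\to\infty\).
\end{proof}

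\subsection{The absorption argument}

\begin{proposition}\label{prop:stab}
For each \(R>0\) there are \(T_R,C_R>0\) with the following property. Let
\(0<T\leq T_R\), and let \(u,v\in C([0,T];L^2)\) satisfy
\(\norm{u(t)}_X,\norm{v(t)}_X\leq R\) and
\begin{equation}\label{eq:approx}
 u-v=r+\I\,\Pi\bigl(F(u)-F(v)\bigr),\qquad
 \norm{r(t)}_2+\norm{r(t)}_4\leq\delta
\end{equation}
on \([0,T]\), where \(\delta>0\) and \(\Pi\) is an orthogonal projection in
\(L^2\). Then
\[
 \sup_{0\leq t\leq T}\norm{u(t)-v(t)}_2\leq C_R\,\delta^{1/3}.
\]
\end{proposition}

\begin{proof}
Set \(g=F(u)-F(v)\in C([0,T];L^2)\) and \(w=\I\Pi g\), and let \(L\geq1\).
At each time write \(u=\phi+qG\). By Lemma~\ref{lem:cut},
\[
 |u|^2\leq C_R(G^2+L)+3|\phi^\hi|^2,\qquad
 \norm{|\phi^\hi|^2(u-v)}_2\leq\norm{\phi^\hi}_6^2\norm{u-v}_6
 \leq C_Re^{-L},
\]
and likewise for \(|v|^2\). Insert this in \eqref{eq:cubic}, and use
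\(u-v=w+r\) and \(\norm{G^2r}_2\leq\norm{G^2}_4\norm r_4\). We obtain
\begin{equation}\label{eq:g}
 \norm{g(t)}_2\leq A\bigl(\norm{G^2w(t)}_2+L\norm{w(t)}_2
 +L\delta+e^{-L}\bigr),
\end{equation}
where \(A\) depends only on \(R\).

Fix \(\kappa\geq\max\{1,e\lambda_\alpha\}\) such that
\(A(C_0\kappa^{-3/4}+\kappa^{-1})\leq\frac12\), and put
\[
 T_R=\frac1{2\kappa},\qquad \eta=\kappa L .
\]
Note that \(T_R\leq1\) does not depend on \(L\). By \eqref{eq:g} and
Lemma~\ref{lem:duh},
\[
 [g]_\eta\leq A\bigl(C_0\eta^{-3/4}+L\eta^{-1}\bigr)[g]_\eta
 +A(L\delta+e^{-L})
 \leq\tfrac12[g]_\eta+A(L\delta+e^{-L}).
\]
Thus \([g]_\eta\leq2A(L\delta+e^{-L})\). Since \(\eta T\leq L/2\) and
\(L\leq e^{L/2}\),
\[
 \norm{u(t)-v(t)}_2\leq\delta+\int_0^T\norm{g(s)}_2\dd s
 \leq\delta+e^{L/2}[g]_\eta\leq C_R\bigl(e^L\delta+e^{-L/2}\bigr).
\]
If \(\delta\leq e^{-3/2}\), choose \(L=\frac23\log(1/\delta)\). For larger
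\(\delta\) the claim is immediate, because \(u\) and \(v\) are bounded in
\(L^2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By translation and reversal, it suffices to consider solutions \(u,v\) on a
compact interval \([0,T']\) with \(u(0)=v(0)\). Let \(R\) bound both in
\(X\). By \eqref{eq:duhamel}, they satisfy \eqref{eq:approx} with \(r=0\),
\(\Pi=1\) and every \(\delta>0\). Hence they agree up to time
\(\min\{T_R,T'\}\), and finitely many such steps cover \([0,T']\).
\end{proof}

\section{Solution of the Cauchy problem}\label{sec:wp}

\subsection{Local existence and conservation laws}

\begin{proposition}\label{prop:local}
For each \(R>0\) there is \(\tau_R\in(0,T_{2R}]\) such that every \(u_0\)
with \(\norm{u_0}_X\leq R\) is the value at \(0\) of a weak energy solution
on \([-\tau_R,\tau_R]\) satisfying
\[
 \norm{u(t)}_X\leq2R,\qquad M(u(t))=M(u_0),\qquad E(u(t))\leq E(u_0).
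\]
\end{proposition}

\begin{proof}
By reversal we need only treat \(t\geq0\). On \(P_nL^2\), the operator \(H\)
is bounded and the norms of \(X\) and \(L^2\) are equivalent. So
\[
 i\partial_tu_n=Hu_n-P_nF(u_n),\qquad u_n(0)=P_nu_0,
\]
is an ordinary differential equation in \(P_nL^2\) whose right side is
Lipschitz on bounded sets. Pairing it with \(iu_n\) and with
\(\partial_tu_n\), and taking real parts, shows that \(M\) and \(E\) are
conserved. In particular \(u_n\) is global, and \eqref{eq:normE} gives
\begin{equation}\label{eq:boot}
 \norm{u_n(t)}_X^2\leq R^2+\tfrac12\bigl|N(u_n(t))-N(u_n(0))\bigr| .
\end{equation}
Suppose that \(\norm{u_n}_X\leq2R\) on \([0,t]\). Duhamel's formula, the
spectral theorem and the bound \(|e^{-its}-1|^2\leq2t|s|\) give
\[
 \norm{u_n(t)-u_n(0)}_2\leq C_R(t^{1/2}+t).
\]
By Lemma~\ref{lem:conv}(a), the right side of \eqref{eq:boot} is then at
most \(2R^2\), provided \(t\leq\tau_R\) for a suitable
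\(\tau_R\leq T_{2R}\) that depends only on \(R\). By continuity,
\(\norm{u_n}_X\leq2R\) on \([0,\tau_R]\) for every \(n\).

For \(k>n\), apply \(P_n\) to Duhamel's formula for \(u_k\) and subtract the
formula for \(u_n\). This gives
\[
 u_k-u_n=(1-P_n)u_k+\I P_n\bigl(F(u_k)-F(u_n)\bigr).
\]
The term \(r=(1-P_n)u_k\) has \(\norm r_X\leq2R\) and
\(\norm r_2\leq2Rn^{-1/2}\). So it tends to zero in \(L^2\cap L^4\) as
\(n\to\infty\), uniformly in \(k\) and \(t\). By
Proposition~\ref{prop:stab}, \(u_n\) is a Cauchy sequence in
\(C([0,\tau_R];L^2)\). Let \(u\) be its limit. Lemma~\ref{lem:conv}(a) and
dominated convergence show that \(u\) satisfies \eqref{eq:duhamel}. The
three stated properties follow from Lemma~\ref{lem:conv}(b), since
\(P_nu_0\to u_0\) in \(X\).
\end{proof}

\begin{lemma}\label{lem:cons}
A weak energy solution on \(J\) conserves \(M\) and \(E\), and belongs to
\(C(J;X)\cap C^1(J;X^*)\).
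\end{lemma}

\begin{proof}
We may assume that \(\norm u_X\leq R\) on \(J\). Let \(s,t\in J\) with
\(|t-s|\leq\tau_R\). By uniqueness, Proposition~\ref{prop:local} with datum
\(u(s)\) gives \(M(u(t))=M(u(s))\) and \(E(u(t))\leq E(u(s))\). Exchanging
\(s\) and \(t\) gives equality. Now Lemma~\ref{lem:conv}(b) yields
\(u\in C(J;X)\), and the equation yields \(\partial_tu\in C(J;X^*)\).
\end{proof}

\subsection{The maximal flow}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Propositions~\ref{prop:unique} and~\ref{prop:local} provide a unique maximal
weak energy solution. Lemma~\ref{lem:cons} gives its regularity and (ii).
If \(\norm{u(t)}_X\leq R\), the solution extends to
\([t-\tau_R,t+\tau_R]\), and (iii) follows. If \(M(u_0)<\mu_*\), then (ii)
and Lemma~\ref{lem:conc} exclude any sequence of times with
\(\norm{u(t_n)}_X\to\infty\). With (iii), this proves (iv).

For (i) we may take \(J=[0,T']\). Put \(R=1+\max_J\norm u_X\) and
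\(\tau=\min\{\tau_R,T'\}\). For large \(n\), the solution \(u_n\) exists on
\([0,\tau]\) and is bounded there by \(2R\). The pair \(u_n,u\) satisfies
\eqref{eq:approx} with \(\Pi=1\) and \(r=e^{-itH}(u_{0,n}-u_0)\), which
tends to zero in \(X\) uniformly in \(t\). Hence \(u_n\to u\) in
\(C([0,\tau];L^2)\). If \(t_n\to t\) in \([0,\tau]\), then
\(u_n(t_n)\to u(t)\) in \(L^2\) and
\[
 E(u_n(t_n))=E(u_{0,n})\to E(u_0)=E(u(t)).
\]
By Lemma~\ref{lem:conv}(b), \(u_n(t_n)\to u(t)\) in \(X\). As \(u\) is
continuous in \(X\), this means that \(u_n\to u\) in \(C([0,\tau];X)\).
Restarting finitely many times, with the same \(R\), covers \(J\).
\end{proof}

\section{Ground states and their stability}\label{sec:gs}

\subsection{Energy levels at and above the critical mass}

\begin{lemma}\label{lem:infinite}
If \(\mu\geq\mu_*\), then \(I(\mu)=-\infty\).
\end{lemma}

\begin{proof}
For large \(\lambda\), set \(s=Q(0)/\Phi(\lambda)\) and \(v=a(Q+sG_1)\),
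with \(a>0\) chosen so that \(M(v)=\mu\). We have
\(\int Q^3G_1=\int G_1\,(|D|+1)Q=Q(0)\), so convexity gives
\(N(Q+sG_1)\geq2\mu_*+4sQ(0)\). By \eqref{eq:scale} and the inequality
\(2a^2-a^4\leq1\),
\begin{align*}
 \frac{2E(\D_\lambda v)}\lambda
 &\leq(2a^2-a^4)\mu_*-\mu+a^2s^2\Phi(\lambda)-2a^4sQ(0)\\
 &\leq-a^2(2a^2-1)\frac{Q(0)^2}{\Phi(\lambda)} .
\end{align*}
As \(\lambda\to\infty\), we have \(s\to0\), \(a^2\to\mu/\mu_*\geq1\) and
\(\lambda/\Phi(\lambda)\to\infty\). Thus \(E(\D_\lambda v)\to-\infty\).
\end{proof}

\subsection{Compactness below the critical mass}

\begin{lemma}\label{lem:compact}
Let \(0<\mu<\mu_*\). Any sequence in \(X\) with \(M(u_n)\to\mu\) and
\(E(u_n)\to I(\mu)\) has a subsequence that converges in \(X\) to an element
of \(\M(\mu)\).
\end{lemma}

\begin{proof}
Testing with the eigenfunction in (A) shows that \(I(\mu)<0\). By
Lemma~\ref{lem:conc}, \(u_n\) is bounded in \(X\), so \(I(\mu)\) is finite.
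Write \(u_n=\phi_n+q_nG\). Along a subsequence, \(q_n\to q\), and
\(\phi_n\to\phi\) weakly in \(H^{1/2}\) and almost everywhere. Replacing
\(q_n\) by \(q\) changes \(u_n\) by \(o(1)\) in \(X\). We may thus assume
that \(u_n=u+\psi_n\), where \(u=\phi+qG\) and \(\psi_n=\phi_n-\phi\).

Weak convergence gives \(M(\psi_n)\to\mu-M(u)\) and
\(\ft[u_n]=\ft[u]+K(\psi_n)+o(1)\). By (C) and \eqref{eq:GN},
\begin{equation}\label{eq:split}
 I(\mu)\geq E(u)+\frac12\Bigl(1-\frac\mu{\mu_*}\Bigr)\limsup K(\psi_n).
\end{equation}
Hence \(E(u)\leq I(\mu)<0\), so \(u\neq0\). With
\(\vartheta=\mu/M(u)\geq1\) we get
\[
 I(\mu)\leq E(\sqrt\vartheta\,u)\leq\vartheta E(u)\leq\vartheta I(\mu).
\]
Since \(I(\mu)<0\), this forces \(\vartheta=1\) and \(E(u)=I(\mu)\). Then
\(M(\psi_n)\to0\), and \(K(\psi_n)\to0\) by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Lemma~\ref{lem:infinite} settles the case \(\mu\geq\mu_*\). For
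\(\mu<\mu_*\), Lemma~\ref{lem:compact} shows that \(\M(\mu)\) is nonempty
and compact, and we argue as Cazenave and Lions \cite{CL}. Let
\(\operatorname{dist}_X(u_{0,n},\M(\mu))\to0\). Then \(M(u_{0,n})\to\mu\)
and \(E(u_{0,n})\to I(\mu)\), so the solutions \(u_n\) are global for large
\(n\). For arbitrary times \(t_n\), the conservation laws show that
Lemma~\ref{lem:compact} applies to every subsequence of \(u_n(t_n)\). Hence
\(\operatorname{dist}_X(u_n(t_n),\M(\mu))\to0\), which is orbital stability.
\end{proof}

\section{Rigidity near the critical mass}\label{sec:rig}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
Take \(\rho_n,\psi_n,q_n\) from Lemma~\ref{lem:conc}. We have
\(q_nG_1\to0\) in \(X\), and \(H^{1/2}\hookrightarrow X\). So it suffices to
show that each subsequence of \(\psi_n\) has a further subsequence which,
after translations, converges in \(H^{1/2}\) to some
\(e^{i\theta}Q(\cdot-y)\).

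We first find a nonzero weak limit, in the spirit of Lieb \cite{L}. By
\eqref{eq:conc} and \(N(\psi_n)\leq\norm{\psi_n}_2\norm{\psi_n}_6^3\), we
have \(\norm{\psi_n}_6\geq2c>0\) for large \(n\). Fix \(L\) in
Lemma~\ref{lem:cut} so large that \(\norm{\psi_n^\hi}_6\leq c\) for all
\(n\). Then
\[
 c^6\leq\norm{\psi_n^\lo}_6^6\leq\norm{\psi_n^\lo}_\infty^4M(\psi_n).
\]
After translating each \(\psi_n\), we may assume that
\(|\psi_n^\lo(0)|\geq c'>0\). Along a subsequence, \(\psi_n\to V\) weakly in
\(H^{1/2}\) and almost everywhere. The functional
\(\psi\mapsto\psi^\lo(0)\) is continuous on \(H^{1/2}\), so \(V\neq0\).

Put \(a=M(V)/\mu_*\) and \(b=K(V)/\mu_*\), both in \((0,1]\). Weak
convergence gives \(M(\psi_n-V)\to(1-a)\mu_*\) and
\(K(\psi_n-V)\to(1-b)\mu_*\). By (C), and by \eqref{eq:GN} applied to \(V\)
and to \(\psi_n-V\),
\[
 2\mu_*=\lim N(\psi_n)\leq2\mu_*\bigl(ab+(1-a)(1-b)\bigr).
\]
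That is, \(a(1-b)+b(1-a)\leq0\), and so \(a=b=1\). Therefore
\(\psi_n\to V\) in \(H^{1/2}\), and \(V\) gives equality in \eqref{eq:GN}.
By (B), \(V=\beta Q(\gamma(\cdot-y))\), and \(M(V)=K(V)=\mu_*\) forces
\(|\beta|=\gamma=1\).
\end{proof}

\end{document}
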